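\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{^{(c)}}
\newcommand{\scc}{^{(sc)}}

\title{Lower Bounds for Cubical Polytopes with a Vanishing Short $g$-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cubical generalized lower bound conjecture is proved, in all degrees and with a description of the equality case, for every cubical polytope that has a vanishing short cubical $g$-number. For arbitrary cubical polytopes, where the conjecture remains open, the same inequalities are obtained up to an explicit error term.
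\end{abstract}

\section{Introduction} \label{intro}

This paper concerns the face numbers of cubical polytopes. The simplicial theory is both our model and one of our tools, so we recall it first. The face numbers of a simplicial $d$-polytope are encoded by its $h$-vector $(h_0,\ldots,h_d)$, or by the differences $g_i=h_i-h_{i-1}$ for $1\le i\le d/2$. McMullen and Walkup \cite{MW} conjectured that $g_i\ge 0$, with equality exactly when the polytope is $(i-1)$-stacked. The inequalities are part of the $g$-theorem of Stanley \cite{S80} and Billera and Lee \cite{BL}, and the equality case is a theorem of Murai and Nevo \cite{MN} (see Theorem \ref{glbt}).

For a cubical $d$-polytope $\mc{P}$, Adin \cite{A96} introduced a short and a long cubical $h$-vector. Their consecutive differences are the numbers $g_i\scc(\mc{P})$ and $g_i\cc(\mc{P})$. The short number $g_i\scc(\mc{P})$ is the sum of the $g_i$ of the vertex figures, so it is nonnegative for $i\le (d-1)/2$. Adin \cite[Question 2]{A96} asked whether
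\begin{equation}\label{glbc}
g_k\cc(\mc{P})\ge 0 \qquad\text{for all } 1\le k\le d/2 .
\end{equation}
This is the cubical generalized lower bound conjecture (GLBC). Babson, Billera and Chan \cite{BBC} conjectured that the closed cone spanned by the cubical $g$-vectors is exactly the nonnegative orthant. Adin, Kalmanovich and Nevo \cite{AKN} showed that this cone contains the orthant, so only \eqref{glbc} is missing.

The case $k=1$ is due to Blind and Blind \cite{BB}. The case $k=2$ was conjectured by Jockusch \cite{J93} and was recently proved by Folkerts \cite{F}. Klee \cite{K} settled the case $d=2k+1$, and proved all of \eqref{glbc} for odd-dimensional polytopes whose vertex figures satisfy $g_2\le 2$. His arguments rest on the identity $g_i\scc=g_i\cc+g_{i+1}\cc$. For odd $d$ it expresses $g_k\cc$ as an alternating sum of $g$-numbers of vertex figures, and in his cases each vertex makes a nonnegative contribution.

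The first goal of this paper is to prove \eqref{glbc}, for every $k$, whenever one of the inequalities $g_i\cc+g_{i+1}\cc\ge 0$ is tight; that is, whenever $g_i\scc(\mc{P})=0$ for some $1\le i\le (d-1)/2$ (Theorem \ref{main}). For these polytopes we also show that $g_k\cc$ is either zero or at least $2^{d-k}$, and that for $k\le (d-1)/2$ it is zero exactly when all vertex figures are $(k-1)$-stacked (Theorem \ref{equality}). This determines the closed cone spanned by their $g$-vectors (Corollary \ref{conecor}).

These inequalities do not hold vertex by vertex. For instance, when $d=11$ and $g_5\scc=0$, the inequality $g_3\cc\ge0$ says that the sum of $g_3-g_4$ over all vertex figures is nonnegative. By the $g$-theorem, a single simplicial $10$-polytope with $g_5=0$ can have $g_4$ far larger than $g_3$. Our proof triangulates the vertex figures, assembles the resulting simplices into convex cubes, and counts the facets of each cube that are visible from one interior point of $\mc{P}$.

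We do not settle the full GLBC, and our argument uses convexity, so it does not apply to cubical spheres. The second goal of the paper is to record what the method gives for an arbitrary cubical polytope. There \eqref{glbc} holds up to an error that involves only the vertices whose figures have no vanishing $g$-number (Theorem \ref{error}).

Section \ref{notation} fixes notation and collects the results that we quote. Section \ref{lowerbounds} contains the construction of the cubes and the proofs of Theorems \ref{main} and \ref{equality}. Section \ref{arbitrary} treats arbitrary cubical polytopes.

\section{Definitions and Preliminary Results} \label{notation}

A convex $d$-polytope $\mc{P}\subset\R^d$ is \textit{cubical} if each of its proper faces is combinatorially a cube. We call its $2$-dimensional faces \textit{squares}; they are convex planar quadrilaterals. The \textit{link} $\lk(v)$ of a vertex $v$ is the simplicial complex whose faces are the sets of edges at $v$ that span a proper face of $\mc{P}$. It is the boundary complex of the \textit{vertex figure}, a simplicial $(d-1)$-polytope. Similarly, the link $\lk(e)$ of an edge is the boundary complex of a simplicial $(d-2)$-polytope, whose vertices are the squares containing $e$.

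If $\Delta$ is a simplicial complex whose facets have $c$ elements, we put
$$h(\Delta;\lambda)=\sum_j h_j(\Delta)\lambda^j=\sum_{\tau\in\Delta}\lambda^{|\tau|}(1-\lambda)^{c-|\tau|}$$
and $g_j(\Delta)=h_j(\Delta)-h_{j-1}(\Delta)$. The $h$-numbers add up to the number of facets, and for the boundary of a simplicial polytope they are nonnegative.

By an observation of Hetyei \cite[Theorem 9]{A96}, Adin's \textit{short cubical $h$-polynomial} can be defined as
$$h\scc(\mc{P};\lambda)=\sum_{j=0}^{d-1}h_j\scc(\mc{P})\lambda^j=\sum_v h(\lk(v);\lambda).$$
The \textit{long cubical $h$-numbers} are given by $h_0\cc=2^{d-1}$ and $h_j\cc+h_{j+1}\cc=h_j\scc$ for $0\le j\le d-1$. We write $g_j\scc=h_j\scc-h_{j-1}\scc$ and $g_j\cc=h_j\cc-h_{j-1}\cc$. Comparing coefficients gives
\begin{equation}\label{short-long}
(1-\lambda)\,h\scc(\mc{P};\lambda)\equiv 2^d+(1+\lambda)\sum_{k=1}^{d}g_k\cc(\mc{P})\lambda^{k-1} \pmod{\lambda^d}.
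\end{equation}

A simplicial $D$-polytope is \textit{$(j-1)$-stacked} if it has a geometric triangulation in which every face of dimension at most $D-j$ is a face of the polytope.

\begin{theorem}\label{glbt}{\rm (Stanley \cite{S80}, McMullen--Walkup \cite{MW}, Murai--Nevo \cite{MN})}
Let $1\le j\le D/2$. Every simplicial $D$-polytope satisfies $g_j\ge0$, with equality if and only if it is $(j-1)$-stacked.
\end{theorem}

Let $B\subset\R^d$ be a $d$-polytope and let $F$ be a nonempty face. Write $K_F$ for the set of points that satisfy the inequalities of all facets containing $F$; in particular, $K_B=\R^d$.

\begin{theorem}\label{bg}{\rm (Brianchon--Gram; see \cite[Chapter 11]{BR})}
The indicator functions of these sets satisfy $\mathbf{1}_B=\sum_{F}(-1)^{\dim F}\mathbf{1}_{K_F}$, where $F$ runs over all nonempty faces of $B$, including $B$ itself.
\end{theorem}

It is convenient to work with cones rather than vertex figures. For the rest of this section, $C\subset\R^c$ is a pointed $c$-dimensional polyhedral cone whose proper faces are simplicial. These faces form a simplicial complex $\partial C$ on the set of extreme rays. A \textit{triangulation} of $C$ is a simplicial complex $T$ on the same set, with linearly independent faces, such that the relative interiors of the cones $\cone(\tau)$, $\tau\in T$, partition $C$.

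Every triangulation contains $\partial C$. The remaining faces are called \textit{interior}; they are the faces whose relative interiors lie in the interior of $C$. If all interior faces have at least $s$ elements, then the definition of the $h$-polynomial gives
\begin{equation}\label{ball-sphere}
h(T;\lambda)\equiv(1-\lambda)\,h(\partial C;\lambda)\pmod{\lambda^{s}}.
\end{equation}

We close with two known lemmas, whose short proofs we include. The first is the decomposition by a generic point used by Kleinschmidt and Smilansky \cite{KS} and by K\"oppe and Verdoolaege \cite{KV}. The second is the uniqueness of stacked triangulations; see McMullen \cite{M04} and \cite[Theorem 2.3]{MN}.

\begin{lemma}\label{halfopen}
Let $T$ be a triangulation of $C$. Let $x$ be an interior point of $C$ that has no zero coordinate in the basis given by any facet of $T$. For a facet $\sigma$, let $R(\sigma)\subseteq\sigma$ be the set of rays at which the coordinate of $x$ is negative. Then
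$$h(T;\lambda)=\sum_\sigma\lambda^{|R(\sigma)|},$$
and each $\sigma\setminus R(\sigma)$ is an interior face.
\end{lemma}
\begin{proof}
Let $y$ lie in the relative interior of $\cone(\tau)$, where $\tau\in T$. For all small $\varepsilon>0$, the point $y+\varepsilon x$ lies in the interior of $\cone(\sigma)$ for exactly one facet $\sigma$. A given facet $\sigma$ has this property precisely when $R(\sigma)\subseteq\tau\subseteq\sigma$. Hence the intervals $[R(\sigma),\sigma]$ partition $T$, and each contributes $\lambda^{|R(\sigma)|}$ to $h(T;\lambda)$.

Adding a suitable element of $\cone(R(\sigma))$ to $x$ produces a point of $\cone(\sigma\setminus R(\sigma))$. This point is interior to $C$, which proves the last claim.
\end{proof}

\begin{lemma}\label{unique}
If $2s\ge c+2$, then $C$ has at most one triangulation in which all interior faces have at least $s$ elements.
\end{lemma}
\begin{proof}
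Suppose that $T$ and $T'$ are two such triangulations, and that $\tau$ is a minimal face of $T$ not in $T'$. Then $\tau$ is interior. Choose $\rho\in T'$ such that $Z=\cone(\tau)\cap\cone(\rho)$ has dimension $|\tau|$.

Let $y$ span an extreme ray of $Z$. Let $\tau'\subseteq\tau$ and $\rho'\subseteq\rho$ be the faces whose cones contain $y$ in their relative interiors. If $z\in\spn(\tau')\cap\spn(\rho')$, then $y\pm\varepsilon z\in Z$ for small $\varepsilon$. Therefore $\spn(\tau')\cap\spn(\rho')=\R y$.

If $\tau'=\tau$, then $y$ is interior to $C$, so $\rho'$ is interior. This gives $2s-1\le|\tau|+|\rho'|-1\le c$, which is false. Hence $\tau'$ is a proper subset of $\tau$ and belongs to $T'$. It follows that $\tau'=\rho'$, and so $|\tau'|=1$.

Thus every extreme ray of $Z$ is an element of $\tau$. Since $\dim Z=|\tau|$, all elements of $\tau$ lie in $\cone(\rho)$. They are extreme rays of $C$, so $\tau\subseteq\rho$. This contradicts $\tau\notin T'$.
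\end{proof}

\section{Lower Bounds} \label{lowerbounds}

From now on, $\mc{P}\subset\R^d$ is a cubical $d$-polytope with $d\ge4$, and $m=\lfloor (d-1)/2\rfloor$. Call a vertex $v$ \textit{good} if $g_j(\lk(v))=0$ for some $1\le j\le m$, and \textit{bad} otherwise.

Let $C_v$ be the cone generated by $\mc{P}-v$. We identify its extreme rays with the edges at $v$, so that $\partial C_v=\lk(v)$. By Theorem \ref{glbt}, for each good vertex we may fix a triangulation $T_v$ of $C_v$ whose interior faces have at least $d-m+1$ elements. Since $d-m+1\ge4$, any two or three edges in a face of $T_v$ span a square or a $3$-dimensional face of $\mc{P}$, respectively.

Let $e$ be an edge at a good vertex $v$. For a face $\tau\in T_v$ containing $e$, consider the set of squares spanned by $e$ and the other elements of $\tau$. These sets form a simplicial complex $T_v/e$. We first show that it does not depend on the end of $e$ from which it is computed.

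\begin{lemma}\label{agree}
If $e=vw$ is an edge whose ends are good, then $T_v/e=T_w/e$.
\end{lemma}
\begin{proof}
Let $\pi:\R^d\to\R^d/\R(w-v)$ be the projection. Since $\pi(\mc{P}-v)=\pi(\mc{P}-w)$, the cones $\pi(C_v)$ and $\pi(C_w)$ coincide. This cone $C_e$ is pointed and $(d-1)$-dimensional, and $\partial C_e=\lk(e)$.

The cones of $T_v$ that contain $e$ project to a triangulation of $C_e$, namely $T_v/e$. Its interior faces come from interior faces of $T_v$, so they have at least $d-m$ elements. The same holds for $T_w/e$. As $2(d-m)\ge d+1$, Lemma \ref{unique} applies.
\end{proof}

A \textit{corner} is a pair $(v,\sigma)$ in which $v$ is good and $\sigma$ is a facet of $T_v$. A \textit{frame} $\phi=(v;e_1,\ldots,e_d)$ is a corner together with an ordering of its edges.

Suppose that the other end $w$ of $e_i$ is good. Put
$$\mu_i\phi=(w;e_1',\ldots,e_d'),$$
where $e_i'=e_i$ and, for $l\neq i$, the edge $e_l'$ is opposite to $e_l$ in the square spanned by $e_i$ and $e_l$. By Lemma \ref{agree} this is again a frame, and $\mu_i\mu_i\phi=\phi$. If $w$ is bad, then $\mu_i\phi$ is undefined.

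For $S=\{i_1<\cdots<i_t\}\subseteq[d]$, write $\mu_S=\mu_{i_t}\cdots\mu_{i_1}$. A frame $\phi$ is \textit{complete} if $\mu_S\phi$ is defined for all $S$. When all vertices are good, every frame is complete.

\begin{lemma}\label{commute}
If $\phi$ is complete, then $\mu_i\mu_S\phi$ is defined and equals $\mu_{S\triangle\{i\}}\phi$ for all $i\in[d]$ and $S\subseteq[d]$.
\end{lemma}
\begin{proof}
First let $\psi=(v;e_1,\ldots,e_d)$ be any frame such that all four vertices of the square spanned by $e_i$ and $e_j$ are good. Both $\mu_i\mu_j\psi$ and $\mu_j\mu_i\psi$ are based at the vertex $u$ opposite to $v$ in this square, and they have the same $i$th and $j$th edges. For $l\ne i,j$, the $l$th edge of both is the edge at $u$ that is combinatorially parallel to $e_l$ in the $3$-dimensional face spanned by $e_i,e_j,e_l$. Hence $\mu_i\mu_j\psi=\mu_j\mu_i\psi$.

Since $\mu_i$ is an involution, it suffices to prove the lemma for $i\notin S$. We use induction on $|S|$. There is nothing to prove if $i$ exceeds every element of $S$. Otherwise let $j=\max S$ and $\psi=\mu_{S\setminus\{j\}}\phi$. By induction, $\mu_j\mu_i\psi=\mu_{S\cup\{i\}}\phi$. Also $\mu_j\psi=\mu_S\phi$ is defined. Thus the four vertices of the relevant square are good, and $\mu_i\mu_S\phi=\mu_j\mu_i\psi=\mu_{S\cup\{i\}}\phi$.
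\end{proof}

In particular, any sequence of moves can be applied to a complete frame. So completeness is a property of the underlying corner, and it is preserved by the moves.

We next show that complete corners close up into convex cubes. A completion of this kind, for missing facets, occurs in Folkerts' treatment of the case $g_2\cc=0$ \cite[Lemmas 4.3 and 4.4]{F}.

Given a frame $\phi=(v;e_1,\ldots,e_d)$, let $a_i$ be the vector from $v$ to the other end of $e_i$. Define affine functions $\ell_i^\phi$ on $\R^d$ by
$$x-v=\sum_{i=1}^d\ell_i^\phi(x)\,a_i .$$

\begin{proposition}\label{cubes}
Let $\phi$ be a complete frame, and let $v_S$ be the vertex of $\mu_S\phi$. Put $\alpha_i=\ell_i^{\phi}$ and $\beta_i=\ell_i^{\mu_i\phi}$.
\begin{enumerate}
\item The function $\ell_i^{\mu_S\phi}$ is a positive multiple of $\alpha_i$ if $i\notin S$, and a positive multiple of $\beta_i$ if $i\in S$.
\item The set $B=\{x:\alpha_i(x)\ge0\text{ and }\beta_i(x)\ge0\text{ for all }i\}$ is a combinatorial $d$-cube contained in $\mc{P}$. Its vertices are the points $v_S$, its edges at $v_S$ are the edges of $\mu_S\phi$, and $\alpha_i$ and $\beta_i$ define opposite facets.
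\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi$ be a complete frame with vertex $v$ and edge vectors $a_1,\ldots,a_d$. The frame $\mu_j\psi$ has vertex $v+a_j$, and its $j$th edge vector is $-a_j$. Since squares are planar and convex, its $i$th edge vector for $i\ne j$ has the form $b_ia_i+c_ia_j$ with $b_i>0$. Comparing the coefficients of $a_i$ gives $\ell_i^\psi=b_i\,\ell_i^{\mu_j\psi}$. Together with Lemma \ref{commute}, this proves the first claim.

By the first claim, if $i\notin S$, then
$$\alpha_i(v_S)=0,\qquad \alpha_i(v_{S\cup\{i\}})>0,\qquad \beta_i(v_{S\cup\{i\}})=0,\qquad \beta_i(v_S)>0.$$
Hence the $v_S$ are distinct points of $B$. At each of them exactly $d$ of the defining inequalities are tight, and these have linearly independent normals. So $v_S$ is a simple vertex of the polyhedron $B$, and its $d$ edges end at the points $v_{S\triangle\{i\}}$.

The graph of a pointed polyhedron is connected, so $B$ has no other vertices and no unbounded edges. Thus $B$ is the convex hull of the $v_S$, and its vertex--facet incidences are those of a cube.
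\end{proof}

Let $\mc{B}$ be the set of all cubes obtained in this way. Reordering $\phi$, or replacing it by $\mu_S\phi$, does not change $B$. Therefore the complete corners are partitioned into the sets of $2^d$ corners of the cubes $B\in\mc{B}$. We will not need to know how different cubes intersect.

Call a point $p$ \textit{generic} if it lies in the interior of $\mc{P}$ and none of the functions $\ell_i^\phi$ vanishes at $p$. The \textit{index} of a corner with respect to $p$ is the number of $i$ with $\ell_i^\phi(p)<0$, for any ordering $\phi$ of the corner. Since $\mc{P}$ is convex, $p-v$ is interior to $C_v$ for every $v$. Thus Lemma \ref{halfopen} applies at all good vertices at once, and gives
\begin{equation}\label{indices}
h(T_v;\lambda)=\sum_{\text{corners at }v}\lambda^{\text{index}}.
\end{equation}

For $B\in\mc{B}$, let $r=r(B,p)$ be the number of $i$ for which exactly one of $\alpha_i(p)$ and $\beta_i(p)$ is negative. Let $s=s(B,p)$ be the number of $i$ for which both are negative. The polynomial in the next lemma is of the kind that arises in Adin's computation for shellable complexes \cite{A96}, but we do not need a shelling of $\mc{B}$.

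\begin{lemma}\label{piece}
Let $p$ be generic and let $B\in\mc{B}$. Then
$$\sum_{\text{\rm corners of }B}\lambda^{\text{\rm index}}=2^{d-r}\lambda^s(1+\lambda)^r .$$
Moreover, $r=0$ if and only if $p\in B$, and in that case $s=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{cubes}, the index of the corner at $v_S$ is
$$\#\{i\notin S:\alpha_i(p)<0\}+\#\{i\in S:\beta_i(p)<0\}.$$
The sum over $S$ is therefore a product with one factor for each $i$. This factor is $2$, $1+\lambda$ or $2\lambda$, according as none, one or both of $\alpha_i(p),\beta_i(p)$ are negative. The formula follows.

A nonempty face of $B$ is specified by choosing, for each $i$, whether $\alpha_i$, $\beta_i$ or neither vanishes on it. Hence Theorem \ref{bg} reads
$$\mathbf{1}_B(p)=\prod_{i=1}^d\left(\mathbf{1}_{\{\alpha_i\ge0\}}(p)+\mathbf{1}_{\{\beta_i\ge0\}}(p)-1\right).$$
If $r=0$, the right side is $(-1)^s\neq0$, so $p\in B$. If $p\in B$, then clearly $r=s=0$.
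\end{proof}

Let $N(p)$ be the number of cubes in $\mc{B}$ that contain $p$.

\begin{lemma}\label{onecube}
If a generic point $p$ is sufficiently close to a vertex of $\mc{P}$, then $N(p)\le1$. If all vertices are good, then $N(p)=1$ for every generic $p$.
\end{lemma}
\begin{proof}
Let $p$ be close to the vertex $v$. A cube that contains $p$ then contains $v$. Since $v$ is an extreme point of $\mc{P}$, it is a vertex of that cube. A cube with vertex $v$ contains $p$ exactly when its corner at $v$ has index $0$. If $v$ is bad, there are no corners at $v$. If $v$ is good, exactly one corner at $v$ has index $0$, by \eqref{indices}. Hence $N(p)\le1$, with equality if all vertices are good.

Now assume that all vertices are good. Setting $\lambda=-1$ in \eqref{indices} and in Lemma \ref{piece} gives $\sum_vh(T_v;-1)=2^dN(p)$ for every generic $p$. So $N(p)$ does not depend on $p$.
\end{proof}

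We can now prove the main result. Binomial coefficients $\binom{a}{b}$ are zero unless $0\le b\le a$.

\begin{theorem}\label{main}
Let $\mc{P}$ be a cubical $d$-polytope with $d\ge4$, and suppose that $g_j\scc(\mc{P})=0$ for some $1\le j\le(d-1)/2$. Then $\mc{P}$ satisfies the cubical GLBC. More precisely, for every generic $p$ and every $1\le k\le (d+1)/2$,
\begin{equation}\label{formula}
g_k\cc(\mc{P})=\sum_{B\in\mc{B},\ p\notin B}2^{\,d-r(B,p)}\binom{r(B,p)-1}{k-1-s(B,p)}\ \ge\ 0 .
\end{equation}
\end{theorem}
\begin{proof}
The numbers $g_j(\lk(v))$ are nonnegative and their sum is zero. Hence all vertices are good and all corners are complete. By \eqref{indices} and Lemmas \ref{piece} and \ref{onecube},
$$\sum_vh(T_v;\lambda)=2^d+\sum_{B\in\mc{B},\ p\notin B}2^{d-r}\lambda^s(1+\lambda)^r,$$
and $r\ge1$ in each term of the last sum. By \eqref{ball-sphere}, the left side is congruent to $(1-\lambda)h\scc(\mc{P};\lambda)$ modulo $\lambda^{d-m+1}$. We substitute \eqref{short-long}, cancel the term $2^d$, and divide by the invertible power series $1+\lambda$ to obtain
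$$\sum_{k=1}^d g_k\cc(\mc{P})\lambda^{k-1}\equiv\sum_{B\in\mc{B},\ p\notin B}2^{d-r}\lambda^s(1+\lambda)^{r-1}\pmod{\lambda^{d-m+1}}.$$
Since $k-1\le m<d-m+1$, we may compare the coefficients of $\lambda^{k-1}$.
\end{proof}

The left side of \eqref{formula} does not depend on $p$. Moving $p$ yields the equality case.

\begin{theorem}\label{equality}
Let $\mc{P}$ be as in Theorem \ref{main}, and let $1\le k\le d/2$. Then either $g_k\cc(\mc{P})\ge2^{d-k}$, or $g_i\cc(\mc{P})=0$ for all $k\le i\le d/2$. If $k\le(d-1)/2$, then $g_k\cc(\mc{P})=0$ if and only if every vertex figure of $\mc{P}$ is $(k-1)$-stacked.
\end{theorem}
\begin{proof}
Suppose first that $r(B,p)+s(B,p)\ge k$ for some $B\in\mc{B}$ and some generic $p$. Choose a generic point $q\in B$ such that no point of the segment $[q,p]$ lies on two facet hyperplanes of $B$. All but finitely many points of this segment are generic.

As we move from $q$ to $p$, those of the functions $\alpha_i,\beta_i$ that change sign become negative one at a time. So $r+s$ starts at $0$ and rises in steps of one. Consider a generic point just after $r+s$ first reaches $k$. For the $i$ that caused the last rise, exactly one of $\alpha_i,\beta_i$ is negative, so $1\le r\le k$. At this point $B$ contributes $2^{d-r}\binom{r-1}{r-1}\ge2^{d-k}$ to \eqref{formula}. Hence $g_k\cc(\mc{P})\ge2^{d-k}$.

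Otherwise $r+s\le k-1$ for all $B$ and $p$. Then \eqref{formula} gives $g_i\cc(\mc{P})=0$ for all $k\le i\le(d+1)/2$.

Now let $k\le(d-1)/2$. We have $g_k\scc=g_k\cc+g_{k+1}\cc$. Both terms on the right are nonnegative, and we have just seen that the second vanishes if the first does. So $g_k\cc(\mc{P})=0$ if and only if $g_k\scc(\mc{P})=0$. Theorem \ref{glbt} completes the proof.
\end{proof}

\begin{corollary}\label{conecor}
Let $d\ge4$ and $1\le j\le(d-1)/2$. The closed convex cone spanned by the vectors $(g_1\cc,\ldots,g_{\lfloor d/2\rfloor}\cc)$ of the cubical $d$-polytopes with $g_j\scc=0$ is
$$\{x\in\R^{\lfloor d/2\rfloor}: x_i\ge0\text{ for }i<j,\ x_i=0\text{ for }i\ge j\}.$$
\end{corollary}
\begin{proof}
One inclusion follows from Theorems \ref{main} and \ref{equality}. For the other we may assume $j\ge2$. Stacked cubical polytopes give the first coordinate ray. For $1\le k\le j-2$, the polytopes $Q(k,d,n)$ of Adin, Kalmanovich and Nevo have $g_i\scc=0$ for $k+1<i\le(d-1)/2$, and the rays through their cubical $g$-vectors tend to the $(k+1)$st coordinate ray as $n\to\infty$ \cite[Section 5]{AKN}.
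\end{proof}

We use only the computation of $g$-vectors from \cite{AKN}. For $d\ge2k+5$, Lemma \ref{agree} and Proposition \ref{cubes} show that the stacked triangulations of the vertex figures of $Q(k,d,n)$ are compatible with one another. This disagrees, in that range, with an assertion in Section 6 of the arXiv version of \cite{AKN}.

\section{An Inequality for Arbitrary Cubical Polytopes} \label{arbitrary}

When some vertices are bad, some corners may fail to be complete. In this section we bound the resulting loss. Let $b(\mc{P})$ be the number of pairs $(w,F)$ in which $w$ is a bad vertex and $F$ is a facet of $\mc{P}$ containing $w$.

\begin{theorem}\label{error}
Let $\mc{P}$ be any cubical $d$-polytope with $d\ge4$. For all $1\le k\le d/2$,
$$g_k\cc(\mc{P})\ge-d\,2^d\,b(\mc{P}).$$
\end{theorem}

\begin{lemma}\label{incomplete}
At most $(d-1)2^{d-1}b(\mc{P})$ corners are not complete.
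\end{lemma}
\begin{proof}
Let $e$ join a good vertex $v$ to a bad vertex. As in the proof of Lemma \ref{agree}, the complex $T_v/e$ triangulates the $(d-1)$-dimensional cone $C_e$, and its interior faces have at least $d-m$ elements. By the last claim of Lemma \ref{halfopen}, $h(T_v/e;\lambda)$ has degree at most $m-1$. By \eqref{ball-sphere}, the number of facets of $T_v/e$ is therefore
$$\sum_{i=0}^{m-1}\bigl(h_i(\lk(e))-h_{i-1}(\lk(e))\bigr)=h_{m-1}(\lk(e)).$$
This is at most the number of facets of $\mc{P}$ containing $e$. A facet of $\mc{P}$ has $d-1$ edges at each of its vertices. Hence there are at most $d!\,(d-1)\,b(\mc{P})$ pairs $(\psi,i)$ in which $\psi$ is a frame whose $i$th edge has a bad end.

If a frame $\phi$ is not complete, then there are $i$ and $S\subseteq[i-1]$ such that $\mu_S\phi$ is defined and $(\mu_S\phi,i)$ is such a pair. The frame $\phi$ is determined by this pair together with $S$, and there are at most $2^{d-1}$ choices for $S$. Each corner has $d!$ orderings, so the bound follows.
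\end{proof}

\noindent\textit{Proof of Theorem \ref{error}:}
Write $b=b(\mc{P})$. If $b=0$, all vertices are good and the proof of Theorem \ref{main} applies. Assume that $b\ge1$, and use Lemma \ref{onecube} to choose a generic point $p$ with $N(p)\le1$. Put
$$E(\lambda)=2^d\bigl(N(p)-1\bigr)+\sum_{\text{incomplete corners}}\lambda^{\text{index}}+\sum_{w\text{ bad}}(1-\lambda)\,h(\lk(w);\lambda).$$
By Lemma \ref{incomplete}, the absolute values of the coefficients of $E$ add up to at most
$$2^d+(d-1)2^{d-1}b+2b\le d\,2^d\,b .$$

Equations \eqref{short-long}, \eqref{ball-sphere} and \eqref{indices}, together with Lemma \ref{piece}, give
$$\sum_{k=1}^d g_k\cc(\mc{P})\lambda^{k-1}\equiv\sum_{B\in\mc{B},\ p\notin B}2^{d-r}\lambda^s(1+\lambda)^{r-1}+\frac{E(\lambda)}{1+\lambda}\pmod{\lambda^{d-m+1}}.$$
The first term on the right has nonnegative coefficients. Each coefficient of $E(\lambda)/(1+\lambda)$ is an alternating sum of coefficients of $E$, so it is at least $-d\,2^d\,b$.
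\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{A96} R.~M. Adin. A new cubical $h$-vector. \textit{Discrete Math.} 157 (1996), 3--14.

\bibitem{AKN} R.~M. Adin, D.~Kalmanovich, and E.~Nevo. On the cone of $f$-vectors of cubical polytopes. \textit{Proc. Amer. Math. Soc.} 147 (2019), 1851--1866. arXiv:1801.00163.

\bibitem{BBC} E.~K. Babson, L.~J. Billera, and C.~S. Chan. Neighborly cubical spheres and a cubical lower bound conjecture. \textit{Israel J. Math.} 102 (1997), 297--315.

\bibitem{BR} M.~Beck and S.~Robins. \textit{Computing the Continuous Discretely}, second edition. Springer, 2015.

\bibitem{BL} L.~J. Billera and C.~W. Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \textit{J. Combin. Theory Ser. A} 31 (1981), 237--255.

\bibitem{BB} G.~Blind and R.~Blind. Convex polytopes without triangular faces. \textit{Israel J. Math.} 71 (1990), 129--134.

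\bibitem{F} C.~Folkerts. The lower bound theorem for cubical polytopes. arXiv:2612.40165.

\bibitem{J93} W.~Jockusch. The lower and upper bound problems for cubical polytopes. \textit{Discrete Comput. Geom.} 9 (1993), 159--163.

\bibitem{K} S.~Klee. Lower bounds for cubical pseudomanifolds. \textit{Discrete Comput. Geom.} 46 (2011), 212--222. arXiv:0910.0042.

\bibitem{KS} P.~Kleinschmidt and Z.~Smilansky. New results for simplicial spherical polytopes. In \textit{Discrete and Computational Geometry}, DIMACS Series 6, Amer. Math. Soc., 1991, 187--197.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege. Computing parametric rational generating functions with a primal Barvinok algorithm. \textit{Electron. J. Combin.} 15 (2008), R16.

\bibitem{M04} P.~McMullen. Triangulations of simplicial polytopes. \textit{Beitr\"age Algebra Geom.} 45 (2004), 37--46.

\bibitem{MW} P.~McMullen and D.~W. Walkup. A generalized lower-bound conjecture for simplicial polytopes. \textit{Mathematika} 18 (1971), 264--273.

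\bibitem{MN} S.~Murai and E.~Nevo. On the generalized lower bound conjecture for polytopes and spheres. \textit{Acta Math.} 210 (2013), 185--202.

\bibitem{S80} R.~P. Stanley. The number of faces of a simplicial convex polytope. \textit{Adv. Math.} 35 (1980), 236--238.

\end{thebibliography}

\end{document}
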